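# A central limit theorem for the number of distinct subtrees of a random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_n$ be the number of distinct fringe subtrees of a random tree of size $n$, that is, the size of its minimal DAG. We prove that $K_n$ is asymptotically normal and determine its variance asymptotically. The result covers conditioned Galton–Watson trees, binary search trees, recursive trees and beta-splitting trees with $-3/2\le\beta\le0$, for ordered and for unordered shapes. For uniform binary trees the variance is asymptotic to $(8/\pi-2)n$. For the critical beta-splitting tree we also obtain the leading constants in the two parts of a problem of Aldous and Janson for which only the order of magnitude was known.

## 1. Introduction

A *fringe subtree*, or *clade*, consists of a vertex and all its descendants. Its *shape* is either the plane tree itself (ordered shapes) or its isomorphism class as a rooted tree (unordered shapes). Fix one convention, and let $K_n$ be the number of distinct shapes of fringe subtrees of a random tree $T_n$. This is the size of $T_n$ after compression by sharing equal subtrees.

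### Previous results

- **Simply generated trees.** Flajolet, Sipala and Steyaert [9] showed in 1990 that $\mathbb EK_n\sim cn/\sqrt{\log n}$ for ordered shapes; see also [15]. Seelbach Benkner and Wagner [17] proved the corresponding law of large numbers and found the order of magnitude for unordered shapes.
- **Binary search trees.** The order $n/\log n$ is due to Flajolet, Gourdon and Martínez [8] and Devroye [7]. Wagner [18] proved $K_n\sim2.4071\ldots n/\log n$ in mean and in probability, by a method that also applies to other models.
- **Recursive trees.** The order is again $n/\log n$ [2, 17].
- **Critical beta-splitting trees.** Aldous and Janson [1, Open Problem 7] asked for the asymptotics of $K_n$, of the largest repeated clade, and of the smallest absent clade. Brandenberger, Chin and Mossel [3] showed that the last has size $(1+o(1))\log n/\log\log\log n$. They determined the first two up to constant factors, as $\Theta(n\log\log n/\log n)$ and $\Theta(\log n)$.

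To my knowledge, neither the order of the variance nor a limit law for $K_n$ was known in any of these models. Central limit theorems for additive functionals [4, 11, 12] do not apply directly, because whether a subtree is new depends on the rest of the tree.

### New results

For a shape $t$ of size $k$, let $p(t)$ be the probability that $T_k$ has shape $t$. Logarithms are natural. We consider three classes of models.

1. **Galton–Watson trees** conditioned to have $n$ vertices. The offspring variable $\xi$ has mean $1$, variance $\sigma^2>0$ and span $1$. We assume $\mathbb E\xi^3<\infty$ for ordered shapes, and that all moments are finite for unordered shapes.
2. **Uniform random recursive trees** with $n$ vertices.
3. **Beta-splitting trees** with $n$ leaves and $-3/2\le\beta\le0$, defined in Section 8. The values $\beta=-3/2,-1,0$ give the uniform binary tree, the critical tree and the binary search tree.

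**Theorem 1.** *In each of these models, for either notion of shape, $-k^{-1}\log p(T_k)$ converges in probability to a constant $H\in(0,\infty)$, and*
$$\frac{K_n-\mathbb EK_n}{\sqrt{\operatorname{Var}K_n}}\xrightarrow{d}\mathcal N(0,1).$$
*The mean and variance have the following asymptotics. General $\beta$ is covered by (13).*

| Model | $\mathbb EK_n\sim$ | $\operatorname{Var}K_n\sim$ |
|---|---|---|
| Galton–Watson | $\sqrt{\dfrac{2H}{\pi\sigma^2}}\,\dfrac n{\sqrt{\log n}}$ | $\Big(\dfrac4\pi-1\Big)\dfrac n{\sigma^2}$ |
| Binary search tree | $\dfrac{2Hn}{\log n}$ | $(8\log2-5)\dfrac{Hn}{\log n}$ |
| Recursive tree | $\dfrac{Hn}{\log n}$ | $(2\log2-1)\dfrac{Hn}{\log n}$ |
| Critical beta-splitting | $\dfrac{6H}{\pi^2}\,\dfrac{n\log\log n}{\log n}$ | $\sigma_*^2H\,\dfrac{n(\log\log n)^2}{\log n}$ |

*Here, with $\psi$ the digamma function,*
$$\sigma_*^2=\frac1{\zeta(2)}\int_0^\infty\frac{dt}{(\frac14+t^2)\cosh(\pi t)\,|\psi(\frac12+it)-\psi(1)|^2}-\frac{2(\zeta(2)-\zeta(3))}{\zeta(2)^3}>0 .$$

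The limit laws and variances are the main contribution. The means recover the known constants and supply the missing one for the critical tree. For ordered shapes in that tree, with $h_j=1+\frac12+\dots+\frac1j$,
$$H=\frac6{\pi^2}\sum_{k\ge2}\frac{h_{k-1}\log(2h_{k-1})}{k(k-1)}.$$
Numerically $H\approx1.32$ and $\sigma_*^2\approx0.22$. The leading Galton–Watson variance does not involve $H$, so it is the same for ordered and unordered shapes.

**Theorem 2.** *For the beta-splitting trees above and either notion of shape, the limit $H_2=-\lim k^{-1}\log\sum_{|t|=k}p(t)^2$ exists in $(0,\infty)$. The size of the largest shape occurring at least twice, divided by $\log n$, converges in probability to $2/H_2$.*

Together with [3], this determines the leading term in all three parts of the Aldous–Janson problem.

### Method

First-order results on $K_n$ rest on the idea that small subtrees are repeated and large ones are not [7, 15, 17], with a threshold set by the probability of a typical shape [18]. The errors in those arguments are much larger than the standard deviation of $K_n$. We show that the error nevertheless has negligible *variance*. Thus $K_n$ fluctuates like the number of fringe subtrees of size greater than $(\log n)/H$.

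## 2. A general theorem

Let $T_n$ be a random plane tree of size $n$. Size means the number of vertices or, for a family of full binary trees, the number of leaves. Vertices may carry labels from a fixed finite alphabet, which are then part of the shape. Finitely many sizes may be impossible, and these are ignored.

Write $t_v$ for the fringe subtree at $v$, $|v|$ for its size, and $d_v$ for the number of children of $v$. The *split* of $v$ is its label together with the list of sizes of its children. For the root of $T_k$, call this list $(I_1,\dots,I_d)$.

We assume the *Markov branching property*: given the split of the root, its subtrees are independent copies of $T_{I_1},\dots,T_{I_d}$.

Let $N_n(k)$ be the number of vertices of size $k$, let $K_n(k)$ be the number of distinct shapes among their subtrees, and put
$$S_n(\ell)=\sum_{k>\ell}N_n(k).$$
Given the splits of all vertices of size greater than $k$, the maximal fringe subtrees of size at most $k$ are independent, each with the law of the corresponding $T_j$. In particular, the $N_n(k)$ subtrees of size $k$ are then independent copies of $T_k$.

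Let $(z_k)$ be positive, nondecreasing and regularly varying with index $\gamma\in[0,\frac12]$. We make three assumptions. Throughout, $c$ and $C$ denote positive constants depending only on the model.

**(A1)** There are $\mu_k\sim z_k/k^2$ such that $\sum_{k\le\ell}|\mathbb EN_n(k)-n\mu_k|\le Cz_\ell$ for all $\ell\le n$.

**(A2)** $\mathbb E\sum_{v\in T_n}d_v^3\le Cn$, and the root of $T_k$ satisfies $\mathbb E\sum_{i\ne j}\min(I_i,I_j)^{3/4}\le Ck^{3/4}/z_k$.

**(A3)** For some $c_0>0$, $\ \mathbb P(p(T_k)>e^{-c_0k})=O(k^{-4})$.

By Karamata's theorem, $\bar\mu_\ell:=\sum_{k>\ell}\mu_k\sim z_\ell/((1-\gamma)\ell)$.

**Theorem 3.** *Assume (A1)–(A3). Then $-k^{-1}\log p(T_k)\to H\in(0,\infty)$ in probability. Put*
$$L=\lfloor(\log n)/H\rfloor,\qquad V_n=nz_L^2/L.$$
*Then*
$$\mathbb EK_n\sim n\bar\mu_L\qquad\text{and}\qquad\operatorname{Var}\big(K_n-S_n(L)\big)=o(V_n).$$
*For each fixed $\ell$, the limit $s^2(\ell)=\lim_n n^{-1}\operatorname{Var}S_n(\ell)$ exists. If $\liminf_\ell \ell s^2(\ell)/z_\ell^2>0$, then $\operatorname{Var}K_n\sim ns^2(L)$ and $K_n$ is asymptotically normal.*

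Sections 3–5 prove Theorem 3. Sections 6–8 deduce Theorem 1 by checking the assumptions and computing $s^2(\ell)$.

## 3. Functionals of subtree sizes

Since $n\bar\mu_n\le Cz_n$, the bound in (A1) also holds for $\ell>n$. The tree has $n$ or $2n-1$ vertices, according to the size convention. So (A1) with $\ell=n$ gives $\sum_k\mu_k=1$ or $2$, respectively.

Let $f:\mathbb N\to[-1,1]$ be constant on $(\ell,\infty)$. Put
$$F_n=\sum_{v\in T_n}f(|v|),\qquad c_f=\sum_k\mu_kf(k),\qquad G(n)=\mathbb EF_n-c_fn .$$
Subtracting the eventual value of $f$ and using (A1) gives
$$|G(n)|\le Cz_\ell\qquad\text{for all }n.\tag{1}$$
Take $f=\mathbf 1_{(\ell,\infty)}$, and then sum over dyadic ranges. This gives
$$\mathbb ES_n(\ell)\le \frac{Cnz_\ell}{\ell},\qquad\sum_{k>\ell}\mathbb EN_n(k)\frac{k^{3/4}}{z_k}\le Cn\ell^{-1/4}.\tag{2}$$

Let $e_k=1$ if size counts vertices, and $e_k=\mathbf 1_{k=1}$ if it counts leaves. Put $\tilde f(k)=f(k)-c_fe_k$, so that $F_n-c_fn=\sum_v\tilde f(|v|)$.

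**A martingale.** Reveal the splits in depth-first order. The Doob martingale of $F_n$ has at most $2n$ steps. Its increment at $v$ is
$$D_v=\tilde f(|v|)+\sum_{u\text{ child of }v}G(|u|)-G(|v|),\qquad|D_v|\le Cz_\ell(1+d_v).\tag{3}$$
By Burkholder's inequality and (A2),
$$\mathbb E|F_n-\mathbb EF_n|^3\le C\sqrt n\;\mathbb E\sum_v|D_v|^3\le Cz_\ell^3n^{3/2}.$$
In particular,
$$\|N_n(k)-n\mu_k\|_3\le Cz_k\sqrt n.\tag{4}$$

**A second moment identity.** Let $X_v=\sum_{x\in t_v}\tilde f(|x|)$. With $u,u'$ ranging over the children of $v$,
$$X_v^2-\sum_uX_u^2=\sum_{u\ne u'}X_uX_{u'}+2\tilde f(|v|)X_v-\tilde f(|v|)^2 .$$
Sum over $v$ and take expectations. This gives
$$\mathbb E(F_n-c_fn)^2=\sum_k\mathbb EN_n(k)\,\tau_k,\qquad\tau_k=\mathbb E\sum_{i\ne j}G(I_i)G(I_j)+2\tilde f(k)G(k)-\tilde f(k)^2.\tag{5}$$

**Lemma 4.** *Take $f=\mathbf 1_{(\ell,\infty)}$, and let $\nu_k$ be the second moment of the increment (3) at the root of $T_k$. Then $s^2(\ell)$ exists and*
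$$s^2(\ell)=\sum_k\mu_k\nu_k=\sum_k\mu_k\tau_k.\tag{6}$$
*If $L\asymp\log n$ and $s^2(L)\ge cz_L^2/L$, then $\operatorname{Var}S_n(L)\sim ns^2(L)$ and $S_n(L)$ is asymptotically normal.*

*Proof.* The predictable quadratic variation of the martingale is $Q_n=\sum_kN_n(k)\nu_k$. By (3), Hölder's inequality, (A2) and (2),
$$\sum_{k>R}\mathbb EN_n(k)\nu_k\le Cz_\ell^2\,n^{2/3}\big(\mathbb ES_n(R)\big)^{1/3}\le Cz_\ell^2nR^{-1/8}.$$
By Fatou's lemma the same bound holds for $n\sum_{k>R}\mu_k\nu_k$. For $k\le R$ we have $\nu_k\le Cz_\ell^2R^2$, so (4) gives
$$\sum_{k\le R}\nu_k\,\mathbb E|N_n(k)-n\mu_k|\le Cz_\ell^2R^4\sqrt n.$$
Taking $R=\lfloor n^{1/10}\rfloor$, we obtain, uniformly in $\ell$,
$$\mathbb E\Big|Q_n-n\sum_k\mu_k\nu_k\Big|\le Cz_\ell^2n^{79/80}.$$
Since $\mathbb EQ_n=\operatorname{Var}S_n(\ell)$, this proves the first formula in (6) and the variance asymptotics.

For $\ell=L$ it also gives $Q_n/(ns^2(L))\to1$ in probability. Moreover $\mathbb E\sum_v|D_v|^3\le Cnz_L^3=o((ns^2(L))^{3/2})$. The martingale central limit theorem [10, Chapter 3] therefore applies.

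For fixed $\ell$, (1) and (A2) give $|\tau_k|\le C_\ell k^{3/4}/z_k$. By (2) we may divide (5) by $n$ and pass to the limit term by term. This gives the second formula in (6). ∎

**Lemma 5.** *For all $n$ and $\ell$, $\ \mathbb E[S_n(\ell)^3]\le C(nz_\ell/\ell)^3$.*

*Proof.* Assume $n>\ell$. Reveal the splits of the vertices of size greater than $\ell$, one at a time. At any stage the unexplored subtrees have total size at most $n$. By (2), the conditional expectation of the number of remaining steps is at most $\lambda=Cnz_\ell/\ell$, and $\lambda\ge1$. Repeated use of Markov's inequality gives $\mathbb P(S_n(\ell)>j\lceil2\lambda\rceil)\le2^{-j}$. ∎

**Lemma 6.** *Fix $0<a<A$ and let $L\asymp\log n$. Suppose that $f=f_n$ is supported on $(aL,AL]$, that $|f|\le1$, and that $\sum_k|f(k)|=o(L)$. Then $\operatorname{Var}F_n=o(V_n)$.*

*Proof.* By (A1),
$$\eta:=\mathbb E\sum_{x\in T_n}|\tilde f(|x|)|\le2n\sum_k\mu_k|f(k)|+Cz_L=o(nz_L/L).$$
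For $k\le aL$ we have $G(k)=-c_fk$. Together with (1), this gives
$$|G(k)|\le Cz_L\min(1,k/L).$$
We bound the right side of (5). The last two terms of $\tau_k$ contribute at most $Cz_L\eta=o(V_n)$. It remains to bound
$$\mathbb E\sum_v\sum_{u\ne u'}\big|G(|u|)\,G(|u'|)\big|,$$
where $u,u'$ are children of $v$. Fix a large integer $B$.

Each product is at most $Cz_L^2(\min(|u|,|u'|)/L)^{3/4}$. By (A2) and (2), the vertices with $|v|>BL$ therefore contribute at most $CB^{-1/4}V_n$.

For $|v|\le BL$, bound $|G(|u'|)|$ by $Cz_L|u'|/L$. Bound $|G(|u|)|$ by the conditional expectation of $\sum_{x\in t_u}|\tilde f(|x|)|$ given the split of $v$. For a fixed vertex $x$, the subtrees $t_{u'}$ that are paired with $x$ are disjoint and lie in one fringe subtree of size at most $BL$. Their sizes thus sum to at most $BL$, and these vertices $v$ contribute at most $CBz_L\eta=o(V_n)$.

Let $n\to\infty$ and then $B\to\infty$. ∎

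## 4. The entropy

**Lemma 7.** *$-n^{-1}\log p(T_n)$ converges in probability to a constant $H\in[c_0,\infty)$.*

*Proof.* For a tree $t$ with root subtrees $t_1,\dots,t_d$, put $\phi(t)=-\log p(t)+\sum_i\log p(t_i)$. Then
$$-\log p(T_n)=\sum_v\phi(t_v).$$
If $q$ is the probability of the root split of $t$, then under either convention
$$q\prod_i p(t_i)\le p(t)\le d!\prod_i p(t_i).$$
Hence $|\phi(t)|\le-\log q+\log d!$. A vertex of size $k$ has at most $Ck^d$ possible splits of degree $d$. Bounding the entropy of the split accordingly gives
$$\mathbb E|\phi(T_k)|\le C\,\mathbb E(1+d)\log(k+1).$$
By Cauchy–Schwarz, (A2) and (2),
$$\mathbb E\sum_{|v|>R}|\phi(t_v)|\le C\sqrt n\,\Big(\mathbb E\sum_{|v|>R}\log^2(|v|+1)\Big)^{1/2}\le\varepsilon_Rn,$$
where $\varepsilon_R\to0$ as $R\to\infty$.

For fixed $k$, (4) and the law of large numbers give $n^{-1}\sum_{|v|=k}\phi(t_v)\to\mu_k\mathbb E\phi(T_k)$ in probability. So the lemma holds with $H=\sum_k\mu_k\mathbb E\phi(T_k)$, an absolutely convergent series. Assumption (A3) gives $H\ge c_0$. ∎

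## 5. Proof of Theorem 3

We use the Efron–Stein inequality in the following form. If $X$ is a function of independent variables and $X^{(i)}$ is any function of all but the $i$th, then $\operatorname{Var}X\le\sum_i\mathbb E(X-X^{(i)})^2$.

The expected number of distinct shapes among $N$ independent copies of $T_k$ is
$$\kappa_k(N)=\sum_{|t|=k}\big(1-(1-p(t))^N\big).$$
Its increments $\delta_k(N)=\kappa_k(N+1)-\kappa_k(N)=\mathbb E(1-p(T_k))^N$ lie in $[0,1]$. They satisfy
$$0\le\delta_k(N)-\delta_k(N+1)\le\max_{0\le x\le1}x(1-x)^N\le\frac1{N+1}.\tag{7}$$

There are at most $C^k$ shapes of size at most $k$. Choose $a\in(0,1)$ so that at most $n^{1/4}$ shapes have size at most $aL$. Choose an integer $A>1$ so that $ne^{-c_0k}\le k^{-4}$ for all $k>AL$, when $n$ is large. Write
$$K_n-S_n(L)=\sum_kY_k,\qquad Y_k=K_n(k)-\mathbf 1_{k>L}N_n(k).$$
Note that $V_n\ge cn/L$.

**Step 1: small and large sizes.** The sum of $Y_k$ over $k\le aL$ lies in $[0,n^{1/4}]$.

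For $k>AL$, (A3) gives $1-\delta_k(n)\le Ck^{-4}$. Condition on $N_n(k)=N\le n$. Deleting one of the $N$ subtrees changes $Y_k$ by one if its shape is repeated, which has probability at most $Ck^{-4}$. Otherwise $Y_k$ is unchanged. So the conditional variance is at most $Cnk^{-4}$.

The conditional mean $\kappa_k(N)-N$ vanishes at $0$ and is $Ck^{-4}$-Lipschitz on $[0,n]$. With (4), we conclude that both $|\mathbb EY_k|$ and $\operatorname{Var}Y_k$ are at most $Cnk^{-4}$. The sum over $k>AL$ therefore has mean $O(n/L^3)$ and standard deviation $O(\sqrt n/L)$.

Both ranges are negligible. It remains to study
$$X=\sum_{aL<k\le AL}Y_k .$$
In Steps 2–4, all sums over $k$ are over this range.

**Step 2: a first moment estimate.** Put $n_k=\lceil n\mu_k\rceil\asymp nz_L/L^2$. By Lemma 7,
$$\log\big(n_k\,p(T_k)\big)=H(L-k)+o_{\mathbb P}(L),$$
uniformly in $k$. By concavity and the definition of $\kappa_k$,
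$$\mathbb E(1-p(T_k))^{n_k}=\delta_k(n_k)\le\frac{\kappa_k(n_k)}{n_k}\le\mathbb E\min\Big(1,\frac1{n_kp(T_k)}\Big).$$
For each $\varepsilon>0$, all these quantities therefore tend to $0$ uniformly for $k\le(1-\varepsilon)L$, and to $1$ uniformly for $k\ge(1+\varepsilon)L$. Thus
$$\sum_k\big|\delta_k(n_k)-\mathbf 1_{k>L}\big|=o(L),\qquad\sum_k\Big|\frac{\kappa_k(n_k)}{n_k}-\mathbf 1_{k>L}\Big|=o(L).\tag{8}$$
Each $Y_k$ has a fixed sign, and $\kappa_k$ is $1$-Lipschitz. So (4) and (8) give
$$\sum_k\mathbb E|Y_k|=\sum_k\big|\kappa_k(n_k)-\mathbf 1_{k>L}n_k\big|+O(n^{1/2+o(1)})=o(nz_L/L).\tag{9}$$
Together with Step 1 and (1), this proves $\mathbb EK_n\sim n\bar\mu_L$.

**Step 3: the conditional variance.** Let $\mathcal F$ be generated by the splits of all vertices of size greater than $AL$. Call the maximal fringe subtrees of size at most $AL$ *blocks*. Given $\mathcal F$, the blocks are independent and $X$ is a function of them.

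Let $\Delta_i$ be $X$ minus the same count with block $i$ deleted. Then $\Delta_i=\Delta_i'-\Delta_i''$, where:

- $\Delta_i'$ is the number of shapes with size in $(aL,L]$ that occur in block $i$ and in no other block;
- $\Delta_i''$ is the number of vertices of size greater than $L$ in block $i$, minus the number of shapes of size greater than $L$ that occur in block $i$ and in no other block.

Both are nonnegative, and $\sum_i\Delta_i'\le\sum_{k\le L}K_n(k)$. A vertex whose shape is unique in $T_n$ contributes nothing to $\Delta_i''$. At most $2(N_n(k)-K_n(k))$ vertices of size $k$ have a repeated shape. Hence (9) gives
$$\mathbb E\sum_i|\Delta_i|\le2\sum_k\mathbb E|Y_k|=o(nz_L/L).$$

Also, $|\Delta_i|$ is at most the number of vertices of size greater than $aL$ in block $i$. The block sizes are at most $AL$ and sum to at most $n$, so Lemma 5 gives
$$\mathbb E\sum_i|\Delta_i|^3\le Cnz_L^3/L.$$
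By Efron–Stein and Cauchy–Schwarz,
$$\mathbb E\operatorname{Var}(X\mid\mathcal F)\le\mathbb E\sum_i\Delta_i^2\le\Big(\mathbb E\sum_i|\Delta_i|\Big)^{1/2}\Big(\mathbb E\sum_i|\Delta_i|^3\Big)^{1/2}=o(V_n).$$

**Step 4: the conditional mean.** Put
$$\tilde X=\sum_k\big(\kappa_k(N_n(k))-\mathbf 1_{k>L}N_n(k)\big).$$
The $k$th term is the conditional expectation of $Y_k$ given the splits of all vertices of size greater than $k$. That $\sigma$-field contains $\mathcal F$. Hence $\mathbb E[X\mid\mathcal F]=\mathbb E[\tilde X\mid\mathcal F]$, and
$$\operatorname{Var}\mathbb E[X\mid\mathcal F]\le\operatorname{Var}\tilde X.$$

Write $x_k=N_n(k)-n_k$ and
$$\kappa_k(N_n(k))=\kappa_k(n_k)+\delta_k(n_k)x_k+\rho_k.$$
Clearly $|\rho_k|\le|x_k|$. Also $|\rho_k|\le2x_k^2/n_k$: this follows from (7) if $x_k\ge-n_k/2$, and from the first bound otherwise. Multiplying the two bounds and using (4),
$$\mathbb E\rho_k^2\le2\,\mathbb E|x_k|^3/n_k\le n^{1/2+o(1)}.$$
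Thus $\|\sum_k\rho_k\|_2\le n^{1/4+o(1)}$.

Up to this error and a constant, $\tilde X$ equals $\sum_kf(k)N_n(k)$ with $f(k)=\delta_k(n_k)-\mathbf 1_{k>L}$. By (8) and Lemma 6, $\operatorname{Var}\tilde X=o(V_n)$.

Steps 1, 3 and 4 give $\operatorname{Var}(K_n-S_n(L))=o(V_n)$. The remaining assertions of Theorem 3 follow from Lemma 4. ∎

## 6. Galton–Watson trees

Let $\pi_d=\mathbb P(\xi=d)$, let $\mathcal T$ be the unconditioned tree, and let $W_n$ be a sum of $n$ independent copies of $\xi$.

We allow labels that are independent given the tree, with laws depending only on the degree. This includes the uniform binary tree with $n$ leaves. Deleting its leaves gives the case $\xi\sim\mathrm{Bin}(2,\frac12)$ with $n-1$ vertices and $\sigma^2=\frac12$. For ordered shapes, a label records the side of an only child.

We use the following standard consequences of the cycle lemma and the local limit theorem (see [12]).

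- The degrees in $T_n$ are a rearrangement of $n$ independent copies of $\xi$ conditioned on $W_n=n-1$.
- The total size of $j$ independent copies of $\mathcal T$ is $s$ with probability $\frac js\mathbb P(W_s=s-j)$.
- $\sup_j\mathbb P(W_n=j)\le Cn^{-1/2}$ and $\mathbb P(W_n=n-1)\sim(2\pi\sigma^2n)^{-1/2}$.
- With $\mu_k=\mathbb P(|\mathcal T|=k)$,
$$\mathbb EN_n(k)=n\mu_k\frac{\mathbb P(W_{n-k}=n-k)}{\mathbb P(W_n=n-1)}.$$

Take $z_k=\sqrt{k/(2\pi\sigma^2)}$, so that $\mu_k\sim z_k/k^2$.

**(A1).** Let $\varphi$ be the characteristic function of $\xi-1$. On $[-\pi,\pi]$ we have $|\varphi(t)|\le e^{-ct^2}$, $|1-\varphi(t)|\le Ct^2$ and $|\operatorname{Im}\varphi(t)|\le C|t|^3$. For $k\le n/2$,
$$|\varphi^{n-k}-\varphi^n|\le Ckt^2e^{-cnt^2},\qquad\big|\operatorname{Re}\big(\varphi^n(1-e^{it})\big)\big|\le C(t^2+nt^4)e^{-cnt^2}.$$
Fourier inversion gives $|\mathbb P(W_{n-k}=n-k)-\mathbb P(W_n=n-1)|\le Ckn^{-3/2}$. Hence
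$$|\mathbb EN_n(k)-n\mu_k|\le Ck^{-1/2}\qquad(k\le n/2).$$
For $n/2<k\le n$, both $\mathbb EN_n(k)$ and $n\mu_k$ are at most $C(n-k+1)^{-1/2}$. Summing proves (A1).

**(A2).** The first and third facts give $\mathbb E\sum_vd_v^r\le Cn\,\mathbb E\xi^r$ for every $r\geq1$. For the second condition,
$$\mathbb E\sum_{i\ne j}\min(I_i,I_j)^{3/4}=\frac1{\mu_k}\sum_{x+y+s=k-1}\min(x,y)^{3/4}\mu_x\mu_yr_s,$$
where
$$r_s=\sum_dd(d-1)\pi_d\,\mathbb P(d-2\text{ copies of }\mathcal T\text{ have total size }s)\le C(1+s)^{-3/2}.$$
The last bound uses $\mathbb E\xi^3<\infty$. The largest of $x,y,s$ contributes a factor $O(k^{-3/2})=O(\mu_k)$. Summing over the other two gives $O(k^{1/4})$, as required.

**(A3).** For ordered shapes of size $k$, $p(t)\le(\max_d\pi_d)^k/\mu_k$, which suffices.

For unordered shapes we may ignore labels, since that only increases $p$. Let $w(t)=\mu_{|t|}p(t)$ be the probability that $\mathcal T$ has shape $t$. Fix $R\ge3$, call $v$ *big* if $|v|>R$, and let $j_v$ be its number of big children. Put $\rho=\max(\pi_0,1-\pi_0)<1$. For big $v$,
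$$w(t_v)\le\omega_v\prod_{u\text{ big child of }v}w(t_u),\qquad\omega_v=\begin{cases}1&j_v=0,\\ \rho&j_v=1,\\ d_v^{\,j_v}&j_v\ge2.\end{cases}$$
The last case is a union bound over the positions of the big children.

When $j_v=1$ and $d_v=d$, the exact factor is $d\pi_d\le1$ times the probability that $d-1$ independent trees form a prescribed multiset. For $d=1$ the factor is $\pi_1\le\rho$. For $d\ge2$ the probability is at most $\rho$, because the first $d-2$ trees determine whether the last must be a single vertex.

In $T_k$, at most $k/R$ big vertices have $j_v=0$. Therefore $\sum_{v:\,j_v\ge2}j_v\le2k/R$, and at most $2k/R$ big vertices have $j_v\ne1$. Using $j_v\log d_v\le j_v\log R+d_v^2(\log R)/R$, we get
$$\log w(T_k)\le-|\log\rho|\Big(S_k(R)-\frac{2k}R\Big)+\frac{\log R}R\Big(2k+\sum_vd_v^2\Big).$$

Burkholder's inequality for the eighth moment, applied to (3), shows that $S_k(R)\ge k\bar\mu_R/2$ with probability $1-O_R(k^{-4})$. A tenth moment bound for independent variables, together with the first fact, shows that $\sum_v d_v^2\le(\mathbb E\xi^2+1)k$ with probability $1-O(k^{1/2}k^{-5})$. Since $\bar\mu_R\asymp R^{-1/2}$, a large fixed $R$ gives (A3).

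**The variance.** Janson's theorem [12, Theorem 1.5] includes the following statement. Suppose that $g$ is supported on finitely many trees, $F(t)=\sum_vg(t_v)$, and $\mu=\mathbb Eg(\mathcal T)$. Then
$$\frac{\operatorname{Var}F(T_n)}n\to2\,\mathbb E\big[g(\mathcal T)(F(\mathcal T)-\mu|\mathcal T|)\big]-\operatorname{Var}g(\mathcal T)-\frac{\mu^2}{\sigma^2}.$$
For $g(t)=\mathbf 1_{|t|\le\ell}$ we have $F(T_n)=n-S_n(\ell)$, so
$$s^2(\ell)=2\bar\mu_\ell\sum_{k\le\ell}k\mu_k-\bar\mu_\ell(1-\bar\mu_\ell)-\frac{(1-\bar\mu_\ell)^2}{\sigma^2}\ \longrightarrow\ \frac4{\pi\sigma^2}-\frac1{\sigma^2}>0 .$$
Theorem 3 now gives the Galton–Watson case of Theorem 1.

## 7. Recursive trees

Order children by time of arrival and then forget the times. The resulting tree is Markov branching, and $\mathbb EN_n(k)=n/(k(k+1))$ for $k<n$ (see [11]). So (A1) holds with $z_k=1$ and $\mu_k=1/(k(k+1))$.

The sizes of the root subtrees of $T_k$ are distributed as the cycle lengths of a uniform permutation of $k-1$ elements. The root degree therefore has third moment $O(\log^3k)$. The expected number of ordered pairs of distinct children with sizes $(x,y)$ is $\mathbf 1_{x+y<k}/(xy)$. Since $\min(x,y)^{3/4}\le(xy)^{3/8}$, (A2) follows.

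For an unordered shape $t$ of size $k\ge2$, the hook length formula gives
$$p(t)=\frac{k}{|\operatorname{Aut}t|\prod_v|v|}.$$
An internal vertex with $j$ leaf children contributes at least $j!\max(2,j+1)\ge2^{(j+1)/2}$ to the denominator. Hence $p(t)\le k2^{-k/2}$. Ordered shapes are no more likely, so (A3) holds under both conventions.

For $f=\mathbf 1_{(\ell,\infty)}$ we have $c_f=1/(\ell+1)$ and $G(k)=-c_fk\mathbf 1_{k\le\ell}$. By (5) and (6),
$$s^2(\ell)=c_f^2\sum_{x,y=1}^{\ell}\frac1{x+y+1}+2c_f^2\sum_{k=1}^{\ell}\frac1{k+1}-c_f(1-c_f)\sim\frac{2\log2-1}\ell .$$
This proves the recursive case of Theorem 1.

## 8. Beta-splitting trees

Let $-3/2\le\beta\le0$. A clade with $k\ge2$ leaves splits into clades with $i$ and $k-i$ leaves with probability
$$q_k(i)=\frac1{2Z_k}\binom ki\mathrm B(i+\beta+1,\,k-i+\beta+1),\qquad 1\le i<k.$$
The normalising constant is $Z_k=\Phi(k-1)$, where
$$\Phi(s)=\int_0^1(1-y^s)\,y^{\beta+1}(1-y)^\beta\,dy .$$
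For $\beta\ne-1$, analytic continuation gives $\Phi(s)=\mathrm B(\beta+2,\beta+1)-\mathrm B(s+\beta+2,\beta+1)$. For $\beta=-1$, $\Phi(s)=\psi(s+1)-\psi(1)$ and $Z_k=h_{k-1}$.

Put
$$\gamma=\max(0,-1-\beta),\qquad m=\Phi'(0),\qquad b=\lim_k1/Z_k.$$
The sequence $Z_k$ increases. For $\beta\ne-1$ it is asymptotic to a constant times $k^\gamma$. We take $z_k=Z_k/m$ for $k\ge2$, and $z_1=z_2$.

Stirling's formula gives, uniformly for $i,j\ge1$ and $k=i+j$,
$$2Z_kq_k(i)\asymp k^{-2\beta-1}(ij)^\beta,\tag{10}$$
and the ratio of the two sides tends to $1$ as $i,j\to\infty$.

### 8.1 The assumptions

**(A2)** follows from (10), since degrees are bounded and $\beta+\frac34>-1$.

**(A3).** We have $q_k(i)\propto w_iw_{k-i}$, where $w_i=\Gamma(i+\beta+1)/i!$ is nonincreasing and log-convex. So $q_k(1)$ is maximal, and $q_k(2)/q_k(1)\ge w_2/w_1\ge\frac14$. For $k\ge4$, the inequality $2q_k(1)+q_k(2)\le1$ then gives $2q_k(i)\le\frac89$ for all $i$.

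Under either convention, $p(t)\le2q_k(i)p(t_1)p(t_2)$ if $t$ has root subtrees $t_1,t_2$ of sizes $i,k-i$. A binary tree with $k$ leaves has at least $k/3-1$ vertices of size at least $4$. Hence
$$p(t)\le(8/9)^{|t|/3-1}.\tag{11}$$

**(A1).** We use the representation by a subordinator, developed for the critical tree by Aldous, Janson and Iksanov (see [1]) and for general $\beta$ by Chorbadzhiyska, Minchev and Savov [6]. We recall the short derivation.

Let clades of size $k$ split at rate $Z_k$. The clade containing a uniformly chosen leaf jumps from size $k$ to size $i$ at rate
$$\binom{k-1}{i-1}\int_0^1y^{i-1}(1-y)^{k-i}\,y^{\beta+1}(1-y)^\beta\,dy.$$
Its size at time $t$ is therefore distributed as $1+\mathrm{Bin}(n-1,e^{-\Xi_t})$, where $\Xi$ is the subordinator with Laplace exponent $\Phi$. The expected time spent at size $k$ is $k\,\mathbb EN_n(k)/(nZ_k)$. Let $U$ be the potential measure of $\Xi$, whose Laplace transform is $1/\Phi$. Then
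$$\mathbb EN_n(k)=Z_k\int_{[0,\infty)} e^x\,\mathbb P\big(\mathrm{Bin}(n,e^{-x})=k\big)\,U(dx),\qquad2\le k\le n.$$

Since $\beta\le0$, we can write $(1-y)^\beta=\sum_j a_jy^j$ with $a_j\ge0$. Thus
$$\Phi(s)=\sum_{j\ge0}a_j\Big(\frac1{\beta+2+j}-\frac1{s+\beta+2+j}\Big).$$
This is a meromorphic complete Bernstein function, increasing between its poles. Its reciprocal is a Stieltjes function [16, Theorem 7.3]. Consequently, as in [6],
$$U(dx)=\frac{dx}m+U_0(dx),\qquad U_0(dx)=b\,\delta_0(dx)+u(x)\,dx,\qquad u(x)=\sum_jc_je^{-\theta_jx}.$$
Here $c_j>0$, and $-\theta_1>-\theta_2>\cdots$ are the negative zeros of $\Phi$. For $\beta=0$ we have $u=0$.

The first pole of $\Phi$ is at $-\beta-2$, so $\theta_1>\beta+2$. Thus $\theta_1>1$ when $-1\le\beta<0$. When $-3/2\le\beta<-1$, the point $-1$ lies between the first two poles, and
$$\Phi(-1)=-\frac{\Gamma(\beta+1)^2}{2\,\Gamma(2\beta+2)}\ge0.$$
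So $\theta_1\ge1$ in this case.

Put $\mu_1=1$ and $\mu_k=Z_k/(mk(k-1))$ for $k\ge2$. The term $dx/m$ contributes exactly $n\mu_k$ to $\mathbb EN_n(k)$. Therefore $\mathbb EN_n(k)\ge n\mu_k$ for $k\le n$. With $Y\sim\mathrm{Bin}(n,e^{-x})$ and $2\le\ell\le n$,
$$\sum_{k\le\ell}\big(\mathbb EN_n(k)-n\mu_k\big)=\int e^x\,\mathbb E[Z_Y;\,2\le Y\le\ell]\,U_0(dx).\tag{12}$$

If $\beta\ge-1$, then $\int e^xU_0(dx)<\infty$, so (12) is $O(Z_\ell)$. If $\beta<-1$, the range $x\le1$ contributes $O(Z_\ell)$. For $x>1$ we use $e^xu(x)\le C$ and $\int_0^\infty\mathbb P(Y=k)\,dx=1/k$. That range contributes at most $C\sum_{2\le k\le\ell}Z_k/k=O(Z_\ell)$, since $\gamma>0$. This proves (A1).

### 8.2 The variance

Take $f=\mathbf 1_{(\ell,\infty)}$. For $k\le\ell$ we have $G(k)=-k\bar\mu_\ell$. For $k>\ell$, $G(k)$ equals $-1$ minus the expression (12) with $n=k$.

Suppose $k/\ell\to r\ne1$ as $\ell\to\infty$. The law of large numbers for $Y$ and dominated convergence give
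$$\frac{G(k)}{Z_\ell}\to g(r):=\begin{cases}-\dfrac r{m(1-\gamma)},&r<1,\\[2mm]-b-r^\gamma\displaystyle\int_{\log r}^\infty e^{(1-\gamma)x}u(x)\,dx,&r>1.\end{cases}$$
For the domination, $\mathbb E[Z_Y;\,2\le Y\le\ell]/Z_\ell$ is at most $Ce^{-\gamma x}$. This is trivial if $\gamma=0$ and follows from Jensen's inequality otherwise.

By (5) and (6),
$$s^2(\ell)=\bar\mu_\ell^2+\sum_{i,j\ge1}2\mu_{i+j}\,q_{i+j}(i)\,G(i)G(j)+\sum_{k>\ell}\mu_k\big(2G(k)-1\big).$$
Using (10) and passing from sums to integrals, we obtain $\ell s^2(\ell)/Z_\ell^2\to\sigma_\beta^2$, where
$$m\sigma_\beta^2=\int_0^\infty\!\!\int_0^\infty\frac{(xy)^\beta g(x)g(y)}{(x+y)^{2\beta+3}}\,dx\,dy+\int_1^\infty x^{\gamma-2}\big(2g(x)-b\big)\,dx .$$

To justify this passage, use $|G(i)|\le CZ_\ell\min(1,i/\ell)$. In the coordinates $x=rt$, $y=r(1-t)$, the resulting majorant for the double integral is
$$Cr^{-2}\,(t(1-t))^\beta\min(1,rt)\min(1,r(1-t)).$$
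Its integral over $t\in(0,1)$ is at most $C\min(1,r^{-5/4})$, so dominated convergence applies.

Next we show that $\sigma_\beta^2>0$. Let $1.4\ell\le k\le1.5\ell$. By (10), with probability at least $c/Z_\ell$ both children of the root of $T_k$ have size at most $\ell$. On that event the increment (3) has absolute value
$$\mathbb ES_k(\ell)-1\ge k\sum_{\ell<j<k}\mu_j\ge cZ_\ell.$$
So $\nu_k\ge cZ_\ell$ for these $k$, and (6) gives $s^2(\ell)\ge cZ_\ell^2/\ell$.

Theorem 3 now shows that $K_n$ is asymptotically normal, with
$$\mathbb EK_n\sim\frac{nZ_L}{m(1-\gamma)L},\qquad\operatorname{Var}K_n\sim\sigma_\beta^2\,\frac{nZ_L^2}L.\tag{13}$$

### 8.3 The constants

**Binary search trees ($\beta=0$).** Here $m=\frac14$, $b=2$ and $Z_\ell\to\frac12$. Also $g(x)=-4x$ for $x<1$ and $g(x)=-2$ for $x>1$.

Split the double integral according to whether two, one or none of $x,y$ are less than $1$. This gives $4+(8\log2-4)+1$. The single integral is $-6$. Hence $\sigma_0^2Z_L^2\to8\log2-5$. The same constant occurs in Kakutani's interval splitting [14].

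**The critical tree ($\beta=-1$).** Here $m=\zeta(2)$, $b=\gamma=0$ and $Z_L\sim\log\log n$. We use a Mellin transform, in the spirit of [13].

The Laplace transform of $u$ is $\hat u(\lambda)=1/\Phi(\lambda)-1/(m\lambda)$, valid by continuation for $\operatorname{Re}\lambda>-\theta_1$. In particular $\hat u(-1)=1/m$ and $\hat u(0)=\zeta(3)/\zeta(2)^2$. For $\operatorname{Re}s>0$, Fubini's theorem gives
$$\int_1^\infty g(r)r^{-s-1}\,dr=\frac{\hat u(s-1)-\hat u(-1)}s .$$
Taking $s=1$ shows that the single integral equals $-2(\zeta(2)-\zeta(3))/\zeta(2)^2$. For $0<\operatorname{Re}s<1$, adding the range $r<1$ gives
$$g^*(s):=\int_0^\infty g(r)r^{-s-1}\,dr=\frac1{s\,(\psi(s)-\psi(1))}.$$
By Plancherel's theorem, the double integral equals
$$\int_0^1\frac{dy}{y(1-y)}\int_0^\infty g(ry)\,g(r(1-y))\,\frac{dr}{r^2}=\frac1{2\pi}\int_{\mathbb R}\big|g^*(\tfrac12+it)\big|^2\,\mathrm B(\tfrac12+it,\tfrac12-it)\,dt .$$
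The beta function here is $\pi/\cosh\pi t$. Thus $\sigma_{-1}^2=\sigma_*^2$.

Finally, for ordered shapes the split probabilities telescope to $p(t)=|t|\prod_{|v|\ge2}(2h_{|v|-1})^{-1}$, as in [3]. The truncation argument of Lemma 7 then gives $H=\sum_{k\ge2}\mu_k\log(2h_{k-1})$, the formula in the introduction.

This completes the proof of Theorem 1. ∎

## 9. Proof of Theorem 2

Let $\chi_k=\sum_{|t|=k}p(t)^2$ be the probability that two independent copies of $T_k$ have the same shape. Requiring both roots to split as $(i,j)$ and using (10) gives
$$\chi_{i+j}\ge q_{i+j}(i)^2\chi_i\chi_j\ge c\,(i+j)^{-3}\chi_i\chi_j .$$

The lemma of de Bruijn and Erdős [5] states the following. If $x_{i+j}\le x_i+x_j+\omega(i+j)$, where $\omega$ is positive and nondecreasing with $\sum_k\omega(k)/k^2<\infty$, then $x_k/k$ converges in $[-\infty,\infty)$. Applied to $x_k=-\log\chi_k$, it shows that $H_2$ exists and is finite. By (11), $H_2>0$.

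Fix $\varepsilon\in(0,1)$. The expected number of pairs of equal shapes of size $k$ in $T_n$ is at most $n^2\chi_k$. The sum of these bounds over $k\ge(2+\varepsilon)(\log n)/H_2$ tends to zero, which proves the upper bound.

For the lower bound, take $k=\lfloor(2-\varepsilon)(\log n)/H_2\rfloor$. By (4), $N:=N_n(k)\ge n\mu_k/2=n^{1-o(1)}$ with high probability. Given such an $N$, the number of equal pairs of size $k$ has mean $\lambda=\binom N2\chi_k\to\infty$. Disjoint pairs are independent, so its variance is at most
$$\lambda+N^3\sum_{|t|=k}p(t)^3\le\lambda+N^3\chi_k^{3/2}=O(\lambda^{3/2}).$$
By Chebyshev's inequality, some shape of size $k$ is repeated with high probability. ∎
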